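\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\epsilon}
\newcommand{\ess}{\lambda_{\rm ess}}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}

\title{Diffusive KPP Equations with Free Boundaries in Time Almost Periodic Environments: The Dichotomy without a Favorable Habitat at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} Li, Liang and Shen proved that a solution of a time almost periodic KPP equation with a free boundary either vanishes, or spreads and converges to an almost periodic solution. They assumed that every distant interval of a fixed length is favorable. We determine to what extent this assumption can be removed. We attach to the environment a Lyapunov exponent at infinity, $\ess$, which is positive under their assumptions, and we prove their theorem whenever $\ess\neq0$. The limit is the minimal positive entire solution on the half line; other positive almost periodic solutions may exist. In time periodic environments no condition at infinity is needed. The excluded value is a true exception: there is a logistic equation, periodic in space and quasi-periodic in time, with $\ess=0$, none of whose spreading solutions is asymptotically almost periodic. We also give a necessary and sufficient condition for convergence throughout the hull, and two weaker convergence statements which need no condition at infinity.

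\section{Introduction}

This paper concerns the long time behavior of the free boundary problem
\begin{equation}\label{main}
\begin{cases}
u_t=u_{xx}+uf(t,x,u), & t>0,\ 0<x<h(t),\\
h'(t)=-\mu u_x(t,h(t)), & t>0,\\
u_x(t,0)=u(t,h(t))=0, & t>0,\\
h(0)=h_0,\ u(0,x)=u_0(x), & 0\le x\le h_0.
\end{cases}
\end{equation}
Here $\mu,h_0>0$, and we always take
\[
u_0\in C^2([0,h_0]),\qquad u_0'(0)=u_0(h_0)=0,\qquad u_0>0\ \text{ in }[0,h_0).
\]
The growth rate $f$ is decreasing in $u$ and almost periodic in $t$. We write $a(t,x)=f(t,x,0)$. The front $h(t)$ increases to a limit $h_\infty\le\infty$. When $h_\infty=\infty$, one expects $u$ to approach a solution of
\begin{equation}\label{half}
u_t=u_{xx}+uf(t,x,u)\quad (x>0),\qquad u_x(t,0)=0 .
\end{equation}

Du and Lin \cite{DL} introduced \eqref{main} with a logistic nonlinearity as a model of invasion, and found the spreading-vanishing dichotomy. It was extended to heterogeneous, time periodic and space-time periodic media in \cite{DG,DGP,DPW,DDL}, among other papers. Wang \cite{Wa} allows a time periodic $a$ of changing sign, and proves convergence of spreading solutions when $a$ is positive and of order $x^\rho$, $-2<\rho\le0$, for large $x$. Bao and Shen \cite{BS} treat chemotaxis models with general time dependence, in which the limit state is bounded away from zero.

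The closest work is that of Li, Liang and Shen \cite{LLS}. Under the hypotheses (H1)--(H5) recalled in subsection 2.1, they prove that either $u\to0$ and $h_\infty$ is at most a critical length $l^*$, or $h_\infty=\infty$ and $u$ converges to an almost periodic solution of \eqref{half} with positive infimum \cite[Theorem 2.2]{LLS}. Their hypothesis (H4) says that the species can persist on every distant interval of a fixed length. It excludes a favorable region surrounded by hostile land, and also favorable patches separated by growing gaps. It enters through the part metric, which requires solutions bounded away from zero on the whole half line.

For time independent equations much more is known. Uniqueness of positive bounded steady states was proved under spectral conditions at infinity in \cite{BHR,BG}. Rossi and Tough \cite{RT} recently removed such conditions for self-adjoint equations in low dimensions. They also showed that, in the supercritical self-adjoint case, compactly supported data converge to the minimal steady state. It is therefore natural to ask whether (H4) can simply be deleted from \cite[Theorem 2.2]{LLS}.

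We answer this question in terms of a number $\ess(a)$, the principal Lyapunov exponent at infinity. It satisfies $\ess(a+s)=\ess(a)+s$ for $s\in\R$, and it is positive under (H4) and (H5). We prove the following.

\medskip
\noindent$\bullet$ {\it Assume (H1)--(H3). Suppose that (H5) holds and $\ess(a)\ne0$, or that $f$ is periodic in $t$. Then the minimal positive entire solution $U$ of \eqref{half} is almost periodic, and every solution of \eqref{main} either vanishes, or spreads and converges to $U$} (Theorems \ref{T1} and \ref{T2}).

\medskip
\noindent$\bullet$ {\it If $\ess(a)=0$, convergence to an almost periodic function can fail for every spreading solution, even when $f=\cos(x+ct)-\lambda_c+\beta(t)-u$ with $\beta$ quasi-periodic. It can also fail under (H1)--(H4) if (H5) is dropped} (Theorem \ref{T3}).

\medskip
\noindent$\bullet$ {\it Under (H1)--(H3) alone, convergence holds throughout the hull of $f$ if and only if the minimal solution depends continuously on the point of the hull. Convergence in time average holds at almost every point of the hull} (Theorem \ref{T2}).

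\medskip
Two arguments replace the part metric. The first bounds the distance from $u$ to $U$ by a power of the error made in truncating $U$ to a bounded interval. The second uses all the $\e$-almost periods of $a$ at once, together with the Harnack inequality, to turn the sign of a Lyapunov exponent into bounds that are uniform in time.

The counterexamples combine two known effects. A traveling periodic coefficient can act like a drift (compare the generalized principal eigenvalues in \cite{Na}), and a drift can destroy uniqueness (see the discussion in \cite{RT}). An almost periodic function with mean zero can have an unbounded primitive, a classical source of solutions that are not almost periodic \cite{Jo}.

Section 2 contains the definitions and the main results, and Section 3 the preliminary material. The half line problem is studied in Section 4, and the free boundary problem in Section 5. The counterexamples are constructed in Section 6. Section 7 contains closing remarks.

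\section{Definitions, Assumptions, and Main Results}

\subsection{Definitions and assumptions}

We keep the numbering of the hypotheses in \cite{LLS}. The first two are assumed throughout.

\medskip
\noindent{\bf (H1)} {\it $f\in C^1(\R^3)$, and $Df$ is bounded for $(t,x)\in\R^2$ and $u$ in bounded sets. There are $M,\kappa>0$ such that $\sup_{t,x\in\R,\,u\ge M}f<0$, and $f_u\le-\kappa$ for $u\ge0$.}

\medskip
\noindent{\bf (H2)} {\it $f$ and $Df$ are uniformly continuous for $(t,x)\in\R^2$ and $u$ in bounded sets, and are almost periodic in $t$ for each $(x,u)$.}

\medskip
Put $\Lambda=\sup\{|f_u|: t,x\in\R,\ 0\le u\le M\}$ and $f\cdot s=f(\cdot+s,\cdot,\cdot)$. The hull $H(f)$ is the closure of $\{f\cdot s: s\in\R\}$ under convergence which is uniform for $t\in\R$ and $(x,u)$ in bounded sets. It is a compact metric space. The translation flow on it is minimal and has a unique invariant probability measure $\nu$. See \cite{Fi} for the standard facts on almost periodic functions.

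Let $E(t,s)$ be the evolution operator of
\begin{equation}\label{lin}
v_t=v_{xx}+a(t,x)v
\end{equation}
on a bounded interval. The {\it principal Lyapunov exponent} is $\lim_{t\to\infty}t^{-1}\ln\|E(t,0)\|$. We use the supremum norm, which by parabolic smoothing gives the same number as the norm in \cite{LLS}. The exponent is denoted by $\lambda(a,l)$ for the interval $(0,l)$ with $v_x(t,0)=v(t,l)=0$, and by $\tl(a,I)$ for an interval $I$ with Dirichlet conditions.

\medskip
\noindent{\bf (H3)} {\it $\lambda(a,l)>0$ for some $l>0$.}

\medskip
\noindent{\bf (H4)} {\it There are $y^*,L^*\ge0$ such that $\tl(a,(y,y+l))>0$ for $y\ge y^*$ and $l\ge L^*$.}

\medskip
\noindent{\bf (H5)} {\it For all sequences $y_n\in\R$ and $g_n\in H(f)$, a subsequence of $g_n(t,x+y_n,u)$ converges uniformly for $t\in\R$ and $(x,u)$ in bounded sets.}

\medskip
We use (H5) to know that $a$ is bounded and has almost periods common to all $x$ (Lemma \ref{L-H5}). It holds, for instance, if $f$ is periodic in $x$.

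\begin{definition}[Lyapunov exponent at infinity]
For bounded $a$, let
\[
\ess(a)=\lim_{y\to\infty}\ \lim_{z\to\infty}\tl(a,(y,z)).
\]
\end{definition}

Both limits are monotone. If $a=a(x)$, this is Persson's formula for the top of the essential spectrum of $\partial_{xx}+a$ on the half line.

Assume (H3), and put $l^*=\inf\{l:\lambda(a,l)>0\}$. Since $\lambda(a,l)\to-\infty$ as $l\to0$, we have $l^*>0$. For $l>l^*$ and $g\in H(f)$, the problem
\begin{equation}\label{bdd}
u_t=u_{xx}+ug(t,x,u)\quad(0<x<l),\qquad u_x(t,0)=u(t,l)=0
\end{equation}
has a positive almost periodic solution $u^l(g\cdot t)(x)$; see Proposition \ref{P-bdd}. It increases with $l$ and is at most $M$. We set
\[
u^*(g)=\lim_{l\to\infty}u^l(g),\qquad U^l(t,x)=u^l(f\cdot t)(x),\qquad U(t,x)=u^*(f\cdot t)(x).
\]
By parabolic estimates $U$ is an entire solution of \eqref{half}, and the functions $u^l(g)$, $l\ge r+1$, are uniformly Lipschitz on $[0,r]$. Consider the condition

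\medskip
\noindent{\bf (C)} {\it For every $r>0$, $U^l\to U$ uniformly on $\R\times[0,r]$ as $l\to\infty$.}

\medskip
The orbit of $f$ is dense in $H(f)$ and each $u^l$ is continuous in $g$. Hence, by Dini's theorem, (C) is equivalent to the continuity of $g\mapsto u^*(g)(x)$ on $H(f)$ for every $x$. Under (C), $U$ is almost periodic in $t$.

\begin{definition}[Spreading and vanishing]
A solution of \eqref{main} {\rm vanishes} if $h_\infty<\infty$ and $\max_xu(t,x)\to0$. It {\rm spreads} if $h_\infty=\infty$ and $\liminf_{t\to\infty}\min_{[0,r]}u(t,\cdot)>0$ for every $r$. A spreading solution is {\rm asymptotically almost periodic} if for every $x\ge0$ there is an almost periodic function $v$ with $u(t,x)-v(t)\to0$ as $t\to\infty$.
\end{definition}

\subsection{Main results}

Call an entire solution $V$ of \eqref{half} {\it persistent} if it is bounded and nonnegative and $\inf_{t\in\R}V(t,0)>0$.

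\begin{theorem}[Almost periodic solutions]\label{T1}
Assume (H1)--(H3).
\begin{itemize}
\item[(1)] $U$ is the smallest persistent solution of \eqref{half}.
\item[(2)] Condition (C) holds in each of the following cases:
\begin{itemize}
\item[(a)] $f$ is periodic in $t$;
\item[(b)] (H5) holds and $\ess(a)>0$;
\item[(c)] (H5) holds and $\ess(a)<0$.
\end{itemize}
Hypotheses (H4) and (H5) together imply (b).
\item[(3)] In case (b), $U$ is the only persistent solution. Moreover, if $w$ solves \eqref{half} with a bounded continuous initial value $w_0\ge0$, $w_0\not\equiv0$, then $w(t,\cdot)-U(t,\cdot)\to0$ locally uniformly as $t\to\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}[Spreading-vanishing dichotomy]\label{T2}
Assume (H1)--(H3).
\begin{itemize}
\item[(1)] Every solution of \eqref{main} either vanishes, with $h_\infty\le l^*$, or spreads. If $h_0\ge l^*$, it spreads. If $h_0<l^*$, there is $\mu^*\in(0,\infty)$, depending on $u_0$ and $h_0$, such that it spreads exactly when $\mu>\mu^*$.
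\item[(2)] If (C) holds, and in particular in cases (a), (b) and (c), every spreading solution satisfies
\[
\lim_{t\to\infty}\,[u(t,x)-U(t,x)]=0\quad\text{locally uniformly in }x\ge0.
\]
\item[(3)] Conversely, suppose that for every $g\in H(f)$, problem \eqref{main} with $g$ in place of $f$ has an asymptotically almost periodic spreading solution. Then (C) holds.
\item[(4)] The following statements hold whether or not (C) does.
\begin{itemize}
\item[(i)] There is a residual set $H_0\subset H(f)$ such that every spreading solution satisfies $u(t_n,\cdot)\to u^*(g)$ locally uniformly whenever $t_n\to\infty$ and $f\cdot t_n\to g\in H_0$.
\item[(ii)] For $\nu$-almost every $g$, every spreading solution of \eqref{main} with $g$ in place of $f$ satisfies
\[
\lim_{T\to\infty}\frac1T\int_0^T\max_{0\le x\le r}|u(t,x)-u^*(g\cdot t)(x)|\,dt=0\qquad\text{for all }r>0.
\]
\end{itemize}
\end{itemize}
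\end{theorem}

Case (b) contains \cite[Theorem 2.2]{LLS}. Part (1) is essentially contained in the arguments of that paper. We give a short proof, which includes the bounds $0<\mu^*<\infty$.

\begin{theorem}[Sharpness]\label{T3}
There are $c,\sigma>0$ and $\lambda_c\in\R$ such that the following hold, with $A(t,x)=\cos(x+ct)-\lambda_c$ and $f=a(t,x)-u$.
\begin{itemize}
\item[(1)] There is a smooth quasi-periodic function $\beta$ such that, for $a=A+\beta(t)$, (H1)--(H3) and (H5) hold, $\ess(a)=0$, and no spreading solution is asymptotically almost periodic.
\item[(2)] There is a smooth bounded $a$ for which (H1)--(H4) hold and no spreading solution is asymptotically almost periodic.
\item[(3)] For $a=A-\sigma$, (H1)--(H3) and (H5) hold, $\ess(a)<0$, and \eqref{half} has at least two bounded positive time periodic solutions.
\end{itemize}
\end{theorem}

\section{Preliminary}

\subsection{Principal Lyapunov exponents}

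We use the following result for both kinds of boundary conditions; see \cite{MS1} and \cite[Lemma 3.1, Remark 3.1]{LLS}. Equation \eqref{lin} has a positive entire solution $v=r(t)\phi(t,x)$ such that $\phi(t,\cdot)$ stays in a compact subset of the interior of the positive cone of the $C^1$ functions satisfying the boundary conditions. The ratios $r(s+t)/r(s)$, $s\in\R$, $t\in[0,1]$, lie between two positive constants. Both $t^{-1}\ln(r(s+t)/r(s))$ and $t^{-1}\ln\|E(s+t,s)\|$ converge to the exponent as $t\to\infty$, uniformly in $s$.

In particular, the exponents, and hence $l^*$ and $\ess$, are the same for all $g\in H(f)$. By comparison they are nondecreasing in $a$ and in the interval, and $1$-Lipschitz in $a$ for the supremum norm. Also $\tl(a,(y,l))\le\lambda(a,l)$ for $0\le y<l$. Adding an almost periodic function of $t$ to $a$ adds its mean value to each exponent.

\begin{lemma}\label{L-strict}
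If $l<l'$, then $\lambda(a,l)<\lambda(a,l')$. If $\bar I\subset I'$, then $\tl(a,I)<\tl(a,I')$.
\end{lemma}

\begin{proof}
Let $v=r\phi$ be the above solution on $(0,l')$, and let $E$ be the evolution operator on $(0,l)$. The function $v(t)-E(t,s)v(s)$ is a nonnegative solution of \eqref{lin} on $(0,l)$. For $s\le t\le s+1$, its value at $x=l$ is at least a fixed multiple of $r(s)$. Compare it with the solution of $\zeta_t=\zeta_{xx}-(\sup_{\R\times[0,l]}|a|)\zeta$ with zero initial value, $\zeta_x(t,0)=0$ and $\zeta(t,l)=1$. This gives
\[
E(s+1,s)v(s)\le(1-\delta)v(s+1)\quad\text{on }[0,l],
\]
with $\delta\in(0,1)$ independent of $s$. We iterate, and use $\min_{[0,l]}v(0,\cdot)>0$, to get $\lambda(a,l)\le\lambda(a,l')+\ln(1-\delta)$. The Dirichlet case is the same.
\end{proof}

\begin{lemma}\label{L-mp}
Let $\tl(a,I)<0$. Let $d$ be bounded and continuous on $\R\times\bar I$, with $d_t-d_{xx}\le ad$ where $d>0$. Let $\psi\ge0$ be a supersolution of \eqref{lin} on $\R\times I$, with $d\le\psi$ on $\R\times\partial I$. Then $d\le\psi$.
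\end{lemma}

\begin{proof}
The function $(d-\psi)_+$ is a bounded subsolution with zero boundary values. Hence $(d-\psi)_+(t,\cdot)\le\|E(t,s)\|\sup|d|$, which tends to $0$ as $s\to-\infty$.
\end{proof}

We will also use the following fact. If $\psi_0,\psi_1>0$ satisfy $\partial_t\psi_i-\partial_{xx}\psi_i\ge c_i\psi_i$, and $0\le\alpha\le1$, then
\begin{equation}\label{geom}
\psi=\psi_0^{1-\alpha}\psi_1^{\alpha}\quad\text{satisfies}\quad\psi_t-\psi_{xx}\ge\big((1-\alpha)c_0+\alpha c_1\big)\psi .
\end{equation}
Indeed, $(\psi_t-\psi_{xx})/\psi=\varphi_t-\varphi_{xx}-\varphi_x^2$ is concave in $\varphi=\ln\psi$.

\subsection{Almost periods and the Harnack inequality}

Let
\[
\TT_\e=\{\tau\in\R:\ |a(t+\tau,x)-a(t,x)|\le\e\ \text{ for all }t,x\in\R\}.
\]

\begin{lemma}\label{L-H5}
Assume (H5). Then $a$ is bounded and each $\TT_\e$ is relatively dense. If (H4) also holds, then $\ess(a)>0$.
\end{lemma}

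\begin{proof}
By (H5), the family $\{a(\cdot,y):y\in\R\}$ is relatively compact in the Banach space of almost periodic functions. So it is bounded and has a finite $\e/3$-net. The common $\e/3$-almost periods of this net are relatively dense and belong to $\TT_\e$.

Now assume (H4), and let $L=L^*+1$. Choose $y_n\to\infty$ such that $a(\cdot,\cdot+y_n)\to a^*$ uniformly on $\R\times[-1,L+1]$. Then $\tl(a^*,(0,L))\ge0$. By Lemma \ref{L-strict}, $\eta=\tl(a^*,(-1,L+1))>0$. Since $\tl(a,(y_n-1,y_n+L+1))\to\eta$, we get $\ess(a)\ge\eta$.
\end{proof}

\begin{lemma}\label{L-har}
Assume (H5), and let $\e>0$ and $y\le z$. Let $w>0$ solve $w_t=w_{xx}+q(t,x)w$ in $\R\times(y-1,z+1)$, with $|q|\le C_0$ and $m=\inf_tw(t,y)>0$. Then for every $t\in\R$ there is $\tau\in\TT_\e$ such that
\[
w(t+\tau,x)\le Cm\qquad\text{for }y\le x\le z.
\]
The constant $C$ depends only on $a$, $\e$, $C_0$ and $z-y$.
\end{lemma}

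\begin{proof}
Let $\ell$ be such that every closed interval of length $\ell$ meets $\TT_\e$. Choose $t'$ with $w(t',y)\le2m$, and then $\tau\in\TT_\e$ with $1\le t'-(t+\tau)\le\ell+1$. The parabolic Harnack inequality gives $w(t+\tau,x)\le\frac C2w(t',y)$ on $[y,z]$.
\end{proof}

\subsection{KPP equations on bounded domains and with a free boundary}

We quote two known results. The first is \cite[Proposition 3.2]{LLS}, which follows from \cite{MS2}.

\begin{proposition}\label{P-bdd}
Let $\lambda(a,l)>0$. There is a continuous map $g\mapsto u^l(g)$ from $H(f)$ to $C^1([0,l])$ such that $u^l(g)>0$ on $[0,l)$ and $u^l(g\cdot t)(x)$ solves \eqref{bdd}. For each smooth initial value $v_0\ge0$, $v_0\not\equiv0$, satisfying the boundary conditions, the solution $v$ of \eqref{bdd} satisfies $\|v(t,\cdot)-u^l(g\cdot t)\|_\infty\to0$ as $t\to\infty$, uniformly in $g\in H(f)$.
\end{proposition}

By comparison, $u^l(g)\le M$ and $u^l(g)$ increases with $l$. By compactness of $H(f)$, it is bounded below on $[0,r]$ by a positive constant independent of $g$, for each $r<l$. The same is therefore true of $u^*(g)$ for every $r$. The strong maximum principle gives $U>U^l$ on $\R\times[0,l]$.

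For the second result see \cite{DL,DGP} and \cite[Subsection 3.4, Lemma 5.1]{LLS}.

\begin{proposition}\label{P-fb}
Problem \eqref{main} has a unique global classical solution. It satisfies $h'>0$ and $0\le u\le M_0:=\max\{M,\|u_0\|_\infty\}$, with $u>0$ for $x<h(t)$. For each $t$, the position $h(t)$ is a continuous nondecreasing function of $\mu$.
\end{proposition}

We extend $u$ by zero to $x>h(t)$.

\section{KPP Equations on the Half Line and Proof of Theorem \ref{T1}}

In this section we assume (H1)--(H3), and abbreviate $f(t,x,w)$ to $f(w)$. If $V>0$ and $w$ both solve the differential equation in \eqref{half}, then
\begin{equation}\label{ratio}
\LL_V\frac wV=\frac wV\big(f(w)-f(V)\big),\qquad\text{where }\LL_V=\partial_t-\partial_{xx}-2\frac{V_x}{V}\partial_x .
\end{equation}
We first prove two lemmas. The first is the estimate on which Theorem \ref{T2} rests. Put
\[
\theta=\kappa/\Lambda\in(0,1],\qquad m_l=\kappa\inf_{g\in H(f)}\min_{[0,l]}u^*(g)>0,\qquad G_{l,r}(g)=\max_{[0,r]}\big(u^*(g)-u^l(g)\big).
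\]
For fixed $g$ and $r$, Dini's theorem gives $G_{l,r}(g)\to0$ as $l\to\infty$.

\begin{lemma}\label{L-key}
Let $l>l^*$, $r<l$ and $K\ge1$. Suppose that $w$ solves \eqref{half} for $t\ge T$ and $0\le x\le l$, and that $0\le w\le KU$ there. Then
\[
w(t,x)-U(t,x)\le KM^{1-\theta}G_{l,r}(f\cdot t)^\theta+KMe^{-m_l(t-T)}\qquad(t\ge T,\ 0\le x\le r).
\]
\end{lemma}

\begin{proof}
Let $z=w/U-1$ and $y=1-U^l/U\in(0,1]$. By \eqref{ratio},
\[
\LL_Uz\le-\kappa Uz\quad\text{where }z>0,\qquad\qquad \LL_Uy\ge-\Lambda Uy .
\]
Since $\theta\Lambda=\kappa$,
\[
\LL_U(y^\theta)=\theta y^{\theta-1}\LL_Uy+\theta(1-\theta)y^{\theta-2}y_x^2\ge-\kappa Uy^\theta .
\]
Hence $\bar z=(K-1)\big(y^\theta+e^{-m_l(t-T)}\big)$ satisfies $\LL_U\bar z\ge-\kappa U\bar z$. We have $z\le K-1\le\bar z$ at $t=T$, and also at $x=l$, where $y=1$. Both functions satisfy the Neumann condition at $x=0$. The maximum principle gives $z\le\bar z$. Now multiply by $U\le M$.
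\end{proof}

The second lemma says that a point at which $U^l$ stays large reduces the influence of the region beyond it by a fixed factor.

\begin{lemma}\label{L-bar}
Assume (H5), and let $l>l^*$. Let $V$ solve \eqref{half} for $t\in\R$ and $0\le x<l$, with $U^l\le V\le M$. Then
\[
S(x)=\sup_{t\in\R}\frac{V(t,x)}{U^l(t,x)}-1
\]
is finite and nondecreasing on $[0,l)$. For every $\delta>0$ there is $\rho\in(0,1)$, independent of $l$ and $V$, such that
\[
2\le\xi\le l-2,\quad \inf_tU^l(t,\xi)\ge\delta\qquad\Longrightarrow\qquad S(\xi)\le\rho\,S(\xi+1).
\]
\end{lemma}

\begin{proof}
By \eqref{ratio}, $z=V/U^l-1\ge0$ satisfies $Pz\le0$, where $P=\LL_{U^l}+\kappa U^l$. Let $x'<l$. On $\R\times[0,x']$ the function $z$ is bounded, and $\kappa U^l\ge\gamma$ for some $\gamma>0$. We compare $z$ with $S(x')+(\sup z)e^{-\gamma(t-s)}$ for $t\ge s$, and let $s\to-\infty$. This gives $z\le S(x')$ on $\R\times[0,x']$, so $S$ is nondecreasing.

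Since $a$ is bounded, interior estimates give $|U^l_x|\le C_1$ on $\R\times[1,l-1]$, with $C_1$ independent of $l$. Let $r=\min\{1,\delta/(2C_1)\}$. For $|x-\xi|\le r$ we have $U^l\ge\delta/2$ and $|2U_x^l/U^l|\le4C_1/\delta$. Put $\chi=1-\eta\big(r^2-(x-\xi)^2\big)$, where $0<\eta\le1/2$. Then
\[
P\chi\ge-2\eta-8\eta C_1/\delta+\kappa\delta/4\ge0
\]
for a small $\eta$ depending only on $\delta$, $C_1$ and $\kappa$. At $x=\xi\pm r$ we have $\chi=1$ and $z\le S(\xi+1)$. The comparison argument above gives $z\le S(\xi+1)\chi$ for $|x-\xi|\le r$. Take $\rho=1-\eta r^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(1) The solution $U$ is persistent. Let $V$ be any persistent solution. By the Harnack inequality, after even reflection, $V$ has a positive infimum on $\R\times[0,l]$. So $V(s,\cdot)\ge v_0$ for all $s$, with one fixed $v_0$ as in Proposition \ref{P-bdd}. We compare $V$ with the solution of \eqref{bdd} starting from $v_0$ at time $s$, and let $s\to-\infty$. This gives $V\ge U^l$, and hence $V\ge U$. Note also that $V\le M$, by (H1) and comparison with solutions of an ordinary differential equation.

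\medskip
(2) The last assertion is part of Lemma \ref{L-H5}.

\smallskip
{\it Case (a).} The functions $U^l$ and $U$ are continuous and have the same period as $f$. So (C) follows from Dini's theorem.

\smallskip
{\it Case (b).} We claim that there is $\delta>0$ with the following property:
\begin{equation}\label{claim}
\text{for every }y\ge2\text{ there are }\xi\ge y\text{ and }l\ge\xi+2\text{ with }\ \inf_tU^l(t,\xi)\ge\delta .
\end{equation}
Let $\e=\ess(a)/4$. Let $C$ be the constant of Lemma \ref{L-har} for an interval reduced to a point and $C_0=\sup_{0\le u\le M}|f|$. Put $\delta=\e/(\Lambda C)$. Given $y\ge 2$, choose $z$ with $\tl(a,(y,z))>3\e$. Put $l=z+2>l^*$ and $w=U^l$.

Suppose that $\inf_tw(t,x)<\delta$ for every $x\in[y,z]$. Fix $T>0$. By Lemma \ref{L-har} and compactness, there is a finite set $F\subset\TT_\e$ such that
\[
W(t,x):=\min_{\tau\in F}w(t+\tau,x)<C\delta\qquad\text{on }[0,T]\times[y,z].
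\]
Let $w_*=\inf_{\R\times[y,z]}w>0$. Let $v$ solve \eqref{lin} on $(y,z)$ with Dirichlet conditions and $0\le v(0,\cdot)\le1$. We show that
\[
v<\frac2{w_*}e^{3\e t}\,W\qquad\text{on }[0,T]\times[y,z].
\]
This holds on the parabolic boundary. If it fails, consider a first point of equality, and a $\tau\in F$ which realizes the minimum there. The function $q=(2/w_*)e^{3\e t}w(t+\tau,x)-v$ is nonnegative up to that time and vanishes at that point. Hence $q_t-q_{xx}\le0$ there. But at the same point $v>0$ and
\[
q_t-q_{xx}=\big(3\e+f(t+\tau,x,w(t+\tau,x))-a(t,x)\big)v\ge(3\e-\e-\Lambda C\delta)v=\e v>0,
\]
which is impossible. Therefore $\|E(T,0)\|\le(2M/w_*)e^{3\e T}$ for all $T$. This contradicts $\tl(a,(y,z))>3\e$, and proves \eqref{claim}.

Since $U^l$ increases with $l$, \eqref{claim} gives points $\xi_j\ge2$, with $\xi_{j+1}\ge\xi_j+1$, and numbers $l_n\ge\xi_n+2$, such that $\inf_tU^l(t,\xi_j)\ge\delta$ for $j\le n$ and $l\ge l_n$. Let $V$ be any persistent solution, and let $l\ge l_n$. Lemma \ref{L-bar} gives $S(\xi_j)\le\rho S(\xi_{j+1})$ for $j<n$. Moreover $S(\xi_n)\le M/\delta$. Hence
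\begin{equation}\label{uniq}
0\le V-U^l\le\rho^{\,n-j}M^2/\delta\qquad\text{on }\R\times[0,\xi_j].
\end{equation}
Taking $V=U$ and letting $n\to\infty$ gives (C).

\smallskip
{\it Case (c).} Choose $\e>0$ and $R>l^*+1$ such that $\tl(a,(R,z))\le-3\e$ for all $z>R$. Put $\xi=R+1$, and fix $r\ge\xi+1$. Let $L>l\ge r+2$. The constants $C,C'$ below do not depend on $l$ or $L$.

On $(R,L+2)$ the coefficient $a+2\e$ has a negative Dirichlet exponent. Let $\hat E$ be its evolution operator. Then
\[
w(t,\cdot)=1+\int_{-\infty}^t\hat E(t,s)\big(a(s,\cdot)+2\e\big)\,ds
\]
is a bounded entire solution of $w_t=w_{xx}+(a+2\e)w$ with boundary value $1$. Let $b^2=\|a\|_\infty$, $b\ge0$. Lemma \ref{L-mp}, applied with the coefficient $a+2\e$ to $d=e^{-b(x-R)}-w$ and $\psi=0$, shows that $w\ge e^{-b(x-R)}$. We multiply $w$ by a constant so that $\inf_tw(t,\xi)=1$.

Put $\alpha=\e/(\|a\|_\infty+\e+1)$. For $\tau\in\TT_\e$, the function $w(t+\tau,x)$ is a supersolution for the coefficient $a+\e$. The functions $1$ and $e^x$ are supersolutions for the coefficient $-1$. By \eqref{geom}, both
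\[
\psi_\tau(t,x)=w(t+\tau,x)^{1-\alpha}\qquad\text{and}\qquad e^{\alpha x}\psi_\tau(t,x)
\]
are supersolutions of \eqref{lin}. Since $\psi_\tau(t,\xi)\ge1$, Lemma \ref{L-mp} on $(\xi,L)$ gives $U^L\le M\psi_\tau$.

Let $S$ be as in Lemma \ref{L-bar}, with $V=U^L$, and put $d=U^L-(1+S(\xi))U^l$. Since $f(U^l)\ge f(U^L)$, we have $d_t-d_{xx}\le f(U^L)d\le ad$ where $d>0$. Also $d\le0$ at $x=\xi$, and $d=U^L\le M\psi_\tau$ at $x=l$. Lemma \ref{L-mp} on $(\xi,l)$ now gives
\[
d(t,x)\le Me^{\alpha(x-l)}\psi_\tau(t,x)\qquad\text{for every }\tau\in\TT_\e .
\]
For each $t$ we choose $\tau$ by Lemma \ref{L-har}, applied on $[\xi,r]$. We obtain
\begin{equation}\label{dsmall}
U^L-(1+S(\xi))U^l\le Ce^{-\alpha l}\qquad\text{on }\R\times[\xi,r].
\end{equation}

On $\R\times[0,\xi+1]$ we have $U^l\ge U^{\xi+2}\ge\delta$, with $\delta>0$ independent of $l$. By Lemma \ref{L-bar} and \eqref{dsmall},
\[
S(\xi)\le\rho S(\xi+1)\le\rho\big(S(\xi)+Ce^{-\alpha l}/\delta\big).
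\]
Hence $S(\xi)\le C\rho e^{-\alpha l}/((1-\rho)\delta)$. Using \eqref{dsmall} on $[\xi,r]$ and the monotonicity of $S$ on $[0,\xi]$, we get $U^L-U^l\le C'e^{-\alpha l}$ on $\R\times[0,r]$. Letting $L\to\infty$ gives (C).

\medskip
(3) Uniqueness follows from \eqref{uniq}, and it holds for every $g\in H(f)$. Let $t_n\to\infty$. Along a subsequence, $f\cdot t_n\to g$, and $w(\cdot+t_n,\cdot)$ converges locally uniformly to a bounded entire solution for $g$. By comparison and Proposition \ref{P-bdd}, this limit is at least $u^l(g\cdot t)$. So it is persistent, and equals $u^*(g\cdot t)$. By (C), we also have $U(t_n,\cdot)\to u^*(g)$ locally uniformly.
\end{proof}

\section{Spreading-Vanishing Dichotomy and Proof of Theorem \ref{T2}}

In this section we assume (H1)--(H3). We begin with an integral estimate.

\begin{lemma}\label{L-mass}
Suppose that $h_\infty\le L<\infty$. Let $b>0$ be defined by $b^2=1+\sup\{|f|:t\in\R,\ 0\le x\le L,\ 0\le u\le M_0\}$. Then
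\[
\int_0^{h(t)}u(t,x)\,dx\le\frac{\cosh(bL)}{\mu}\,\big(h_\infty-h(t)\big)\qquad(t\ge0).
\]
\end{lemma}

\begin{proof}
Let $I(t)=\int_0^{h(t)}u\cosh(bx)\,dx$. Two integrations by parts give
\[
I'=-\frac{h'}{\mu}\cosh(bh)+\int_0^h(b^2+f)\,u\cosh(bx)\,dx\ge I-\frac{\cosh(bL)}{\mu}h' .
\]
Since $I$ is bounded, integration of $(e^{-s}I(s))'$ over $(t,\infty)$ gives
\[
I(t)\le\frac{\cosh(bL)}{\mu}\int_t^\infty e^{t-s}h'(s)\,ds ,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(1) Suppose that $h_\infty<\infty$. By Lemma \ref{L-mass}, $\|u(t,\cdot)\|_{L^1}\to0$. The even extension of $u$ is a subsolution of $v_t=v_{xx}+b^2v$ on $\R$. Hence $\|u(t+1,\cdot)\|_\infty\le C\|u(t,\cdot)\|_{L^1}\to0$, and the solution vanishes.

Suppose that $h(T)>l>l^*$ for some $T$. Comparison and Proposition \ref{P-bdd} give
\begin{equation}\label{low}
\liminf_{t\to\infty}\ \min_{[0,l]}\big(u(t,\cdot)-U^l(t,\cdot)\big)\ge0 .
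\end{equation}
So the solution does not vanish, and therefore $h_\infty=\infty$. Then \eqref{low} holds for every $l>l^*$, and the solution spreads. This proves the dichotomy. Since $h'>0$, it also proves that spreading occurs if $h_0\ge l^*$.

Let $h_0<l^*$. Spreading occurs exactly when $h(T)>l^*$ for some $T$. By Proposition \ref{P-fb}, the set of such $\mu$ is open, and with any of its points it contains all larger ones. If the solution vanishes, Lemma \ref{L-mass} with $t=0$ and $L=l^*$ gives
\[
\mu\int_0^{h_0}u_0\,dx\le(l^*-h_0)\cosh(bl^*).
\]
So the solution spreads for large $\mu$.

Next fix $l\in(h_0,l^*)$. By Lemma \ref{L-strict}, $\lambda(a,l)<0$. As long as $h(t)\le l$, comparison with \eqref{lin} gives $u\le Ce^{-\eta t}$, with $C,\eta>0$ independent of $\mu$. Integrating the equation, we find
\[
h(t)-h_0\le\mu\Big(\int_0^{h_0}u_0\,dx+\int_0^t\!\int_0^{h(s)}uf\,dx\,ds\Big)\le C'\mu ,
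\]
with $C'$ independent of $\mu$ and $t$. So for small $\mu$ the front never reaches $l$. This proves (1).

\medskip
(2) Let $u$ spread. Choose $K\ge1$ with $u_0\le KU(0,\cdot)$. Since $KU$ is a supersolution, $u\le KU$ for all $t\ge0$. Lemma \ref{L-key} applies as soon as $h(T)>l$. Combining it with \eqref{low}, and using $G_{l,r}\le M$, we obtain for every $l>\max\{l^*,r\}$
\begin{equation}\label{two}
\max_{[0,r]}|u(t,\cdot)-U(t,\cdot)|\le KM^{1-\theta}G_{l,r}(f\cdot t)^\theta+o(1)\qquad(t\to\infty).
\end{equation}
Here $K$ does not depend on $l$. Under (C), $\sup_tG_{l,r}(f\cdot t)\to0$ as $l\to\infty$, and (2) follows.

\medskip
(3) Fix $x\ge0$, and put $p_g(s)=u^*(g\cdot s)(x)$. We first show that $p_{g_0}$ is almost periodic for every $g_0\in H(f)$.

For $k\in\N$, let $w_k(t,\cdot\,;g)$ solve \eqref{half} with $g$ in place of $f$ and initial value $y\mapsto k(k-y)_+$. Then $w_k\le K_ku^*(g\cdot t)$, with $K_k$ independent of $g$. Let $O_k$ be the set of $g\in H(f)$ for which there is $t>k$ with
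\[
\operatorname{dist}(g\cdot t,g_0)<\frac1k,\qquad w_k(t+s,x;g)<p_{g_0}(s)+\frac1k\quad\text{for }|s|\le k .
\]
This set is open, by continuous dependence on $g$. Apply Lemma \ref{L-key} to $g=g_0\cdot(-t)$, with $T=0$ and $r=x$. For $|s|\le k$ it gives
\[
w_k(t+s,x;g)-p_{g_0}(s)\le K_kM^{1-\theta}G_{l,x}(g_0\cdot s)^\theta+K_kMe^{-m_l(t-k)} .
\]
By Dini's theorem, the first term on the right is less than $1/(2k)$ for all $|s|\le k$ if $l$ is large. Hence $g_0\cdot(-t)\in O_k$ for all large $t$, and $O_k$ is dense.

By Baire's theorem there is $g\in\bigcap_kO_k$. Let $t_k$ be corresponding times. Let $u$ be a spreading solution for $g$ such that $u(t,x)-v(t)\to0$, with $v$ almost periodic. We have $u\le w_k$ for large $k$. Together with \eqref{low}, this gives, for every $s$ and all large $l$,
\[
u^l(g_0\cdot s)(x)\le\liminf_{k\to\infty}v(t_k+s)\le\limsup_{k\to\infty}v(t_k+s)\le p_{g_0}(s).
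\]
So $p_{g_0}$ is a pointwise limit of translates of $v$. By Bochner's criterion it is almost periodic.

Next let $\bar m=\int u^*(g)(x)\,d\nu(g)$. By unique ergodicity and monotone convergence, the mean value of every $p_g$ is at least $\lim_l\int u^l(g)(x)\,d\nu(g)=\bar m$. By Birkhoff's theorem it equals $\bar m$ for some $g=g_1$. Suppose that $g_1\cdot s_n\to g$. Along a subsequence, $p_{g_1}(\cdot+s_n)$ converges uniformly to an almost periodic function $q$ with mean value $\bar m$. We have $q(s)\ge u^l(g\cdot s)(x)$ for all large $l$, so $q\ge p_g$. A nonnegative almost periodic function with nonpositive mean value is zero. Hence $q=p_g$.

It follows that $u^*(g_1\cdot s_n)(x)\to u^*(g)(x)$ whenever $g_1\cdot s_n\to g$. The orbit of $g_1$ is dense, so $g\mapsto u^*(g)(x)$ is continuous. Since $x$ was arbitrary, (C) holds.

\medskip
(4) For each $x$, the function $g\mapsto u^*(g)(x)$ is an increasing limit of continuous functions. So its points of continuity form a residual set. Let $H_0$ be the intersection of these sets over all rational $x\ge0$. If $f\cdot t_n\to g\in H_0$, the uniform Lipschitz bounds give $U(t_n,\cdot)\to u^*(g)$ locally uniformly. Hence $G_{l,r}(f\cdot t_n)\to G_{l,r}(g)$. Now (i) follows from \eqref{two} on letting $l\to\infty$.

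The functions $G_{l,r}$ are bounded and Borel measurable. By Birkhoff's theorem, for $\nu$-almost every $g$ and all integers $r>0$ and $l>\max\{l^*,r\}$,
\[
\frac1T\int_0^TG_{l,r}(g\cdot t)^\theta\,dt\to\int G_{l,r}^\theta\,d\nu .
\]
The right side tends to $0$ as $l\to\infty$, by dominated convergence. So (ii) follows from \eqref{two}, applied to $g$.
\end{proof}

\section{Counterexamples and Proof of Theorem \ref{T3}}

In this section $f=a(t,x)-u$. We write $U_a$ and $U_a^l$ when the coefficient needs to be shown. The first lemma provides a periodic medium which is critical at infinity and carries the population towards the origin.

\begin{lemma}\label{L-A}
There are $c,p,\sigma,l_0>0$ and $\lambda_c\in\R$ such that $A=\cos(x+ct)-\lambda_c$ has the following properties.
\begin{itemize}
\item[(i)] $\ess(A)=0$ and $\lambda(A-\sigma,l_0)>0$.
\item[(ii)] The equation $\psi_t=\psi_{xx}+A\psi$ has a solution $\psi=e^{-px}\phi_p(x+ct)$, with $\phi_p$ positive and $2\pi$-periodic.
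\item[(iii)] Problem \eqref{half} with $a=A-\sigma$ has a continuous time periodic generalized subsolution $Z$ with $0\le Z\le\sigma$. There are $\delta_0,x_0>0$ such that $Z\ge\delta_0$ for $x\ge x_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $A_0=\cos(x+ct)$, and let $\langle\cdot\rangle$ denote the mean over a period.

\smallskip
{\it Step 1. Choice of $c$ and $l_0$.} Let $\Phi>0$ be $2\pi$-periodic with $\Phi''+(\cos y)\Phi=k_*\Phi$. It is not constant. Let $k_l(s)$ be the principal eigenvalue of $\partial_{xx}+\cos(x+s)$ on $(0,l)$, with the Neumann condition at $0$ and the Dirichlet condition at $l$. It is nondecreasing in $l$. For $v=\Phi(x+s)(1-x/l)$, an integration by parts gives
\[
\int_0^l\big[(\cos(x+s)-k_*)v^2-v_x^2\big]\,dx=\Phi(s)\Phi'(s)-\frac1{l^2}\int_0^l\Phi(x+s)^2\,dx .
\]
Since $\int_0^lv^2\,dx$ is of order $l$, we get $\lim_{l\to\infty}k_l(s)\ge k_*$ for all $s$. The inequality is strict where $\Phi'(s)>0$, because the right side above is then positive for large $l$. By monotone convergence, $\langle k_{l_0}\rangle>k_*$ for some $l_0$.

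Let $\eta(s,x)$ be the eigenfunction for $k_{l_0}(s)$ with $\eta(s,0)=1$. It is smooth and periodic in $s$, and $|\eta_s|\le C\eta$ by the Hopf lemma. Therefore
\[
\exp\Big(\int_0^t\big(k_{l_0}(cs)-Cc\big)\,ds\Big)\,\eta(ct,x)
\]
is a subsolution of \eqref{lin} for $A_0$. We fix $c>0$ so small that
\begin{equation}\label{H3ex}
\lambda(A_0,l_0)\ge\langle k_{l_0}\rangle-Cc>k_* .
\end{equation}

\smallskip
{\it Step 2. The drift.} For $p\in\R$, let $k(p)$ and $\phi_p>0$, with $\langle\phi_p\rangle=1$, be the principal $2\pi$-periodic eigenpair of
\[
\phi''-(2p+c)\phi'+(p^2+\cos y)\phi=k\phi .
\]
Then $e^{k(p)t-px}\phi_p(x+ct)$ solves \eqref{lin} for $A_0$. By \eqref{geom}, $k$ is convex. Multiplying the equation for $\phi_0$ by $\phi_0$ and integrating gives $k(0)\le k_*$.

Let $\phi^*>0$ be the adjoint eigenfunction for $p=0$. Then
\begin{equation}\label{kp}
\big(k(p)-k(0)\big)\langle\phi_p\phi^*\rangle=p^2\langle\phi_p\phi^*\rangle-2p\langle\phi_p'\phi^*\rangle .
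\end{equation}
Put $\varrho=\phi_0\phi^*$ and $q=(\ln(\phi_0/\phi^*))'$. The two equations give $(\varrho q)'=c\varrho'$. Since $\langle q\rangle=0$, it follows that $\varrho q=c\varrho-c/\langle1/\varrho\rangle$. Hence
\[
2\langle\phi_0'\phi^*\rangle=\langle\varrho q\rangle=c\big(\langle\varrho\rangle-\langle1/\varrho\rangle^{-1}\big)\ge0 .
\]
Equality would make $\varrho$ constant and $q$ zero. Then $\phi_0$ would be constant, which is impossible. As $p\to0$ we have $\phi_p\to\phi_0$ in $C^1$. So \eqref{kp} shows that $k(p)<k(0)$ for small $p>0$.

\smallskip
{\it Step 3. The critical value.} Put $\lambda_c=\ess(A_0)$. By periodicity in $x$, $\lambda_c=\lim_n\tl(A_0,(-n,n))$. We show that $\lambda_c=\min k$. This is known \cite{Na}; we recall the argument, which goes back to Agmon \cite{Ag}.

Comparison gives $\lambda_c\le k(p)$ for all $p$. By the Harnack inequality, the normalized time periodic Dirichlet eigenfunctions on $(-n,n)$ converge along a subsequence to a positive time periodic solution of $w_t=w_{xx}+(A_0-\lambda_c)w$ on $\R^2$. The ratio $w(t,x+2\pi)/w(t,x)$ is bounded, again by the Harnack inequality. Write its supremum as $e^{-2\pi p}$. We translate $w$ by multiples of $2\pi$ in $x$ along a maximizing sequence, normalize, and pass to the limit. The limit $\tilde w$ satisfies $\tilde w(t,x+2\pi)\le e^{-2\pi p}\tilde w(t,x)$, with equality at one point. By the strong maximum principle and time periodicity, equality holds everywhere. Thus $e^{px}\tilde w$ is positive and periodic in both variables. Comparing $e^{\lambda_ct}\tilde w$ from above and below with multiples of $e^{k(p)t-px}\phi_p(x+ct)$ gives $\lambda_c=k(p)$.

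By Step 2 and convexity, this minimum point $p$ is positive, and $\sigma:=(k(0)-\lambda_c)/2>0$. This gives (ii). Property (i) follows from \eqref{H3ex} and $k(0)\le k_*$.

\smallskip
{\it Step 4. The subsolution.} Put
\[
Z=\delta\big(\phi_0(x+ct)-K_0\psi\big)_+,\qquad\delta=\sigma/\max\phi_0,
\]
with $K_0$ so large that $Z=0$ for $0\le x\le1$. Where $Z>0$,
\[
Z_t-Z_{xx}-AZ=-2\sigma\delta\phi_0\le-2\sigma Z\le-(\sigma+Z)Z .
\]
Since $\psi\to0$ as $x\to\infty$, (iii) follows.
\end{proof}

By (i), every $a\ge A-\sigma$ satisfies (H3). In the next two lemmas, $a\ge A-\sigma$ is a coefficient for which (H1) and (H2) hold.

\begin{lemma}\label{L-force}
Let $b\ge A-\sigma$ be a coefficient for which (H1), (H2) and (H5) hold and $\ess(b)>0$. Let $n\in\N$. There are $l,S>0$, depending only on $b$ and $n$, with the following property. If $a\ge b$ on $J\times[0,l]$ for some interval $J$ of length $S$, then
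\begin{equation}\label{high}
U_a\ge Z-1/n\quad\text{on }J_n\times[0,n],\ \text{ for some interval $J_n$ of length $n$.}
\end{equation}
\end{lemma}

\begin{proof}
The solution of \eqref{half} for $b$ with the constant initial value $\sigma$ stays above $Z$. By Theorem \ref{T1}(3) it converges to $U_b$. Since $U_b-Z$ is almost periodic in $t$, we get $U_b\ge Z$. By (C) there is $l>\max\{l_0,n\}$ with $U_b^l\ge Z-1/(2n)$ on $\R\times[0,n]$.

For all $s$ we have $U_a(s,\cdot)\ge U^{l_0}_{A-\sigma}(s,\cdot)\ge v_0$, where $v_0\ge0$ is a fixed nonzero smooth function supported in $(0,l_0)$. On $J\times[0,l]$, $U_a$ is a supersolution of the equation with coefficient $b$. By Proposition \ref{P-bdd} there is $S'$, independent of $a$ and $J$, such that $U_a\ge U_b^l-1/(2n)$ for $t\in J$ with $t\ge\inf J+S'$. Take $S=S'+n$.
\end{proof}

\begin{lemma}\label{L-no}
Suppose that \eqref{high} holds for every $n$. Let $u$ be a spreading solution such that, for some $K$ and some $t_n\to\infty$,
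\begin{equation}\label{small}
u(t_n,x)\le K\psi(t_n,x)\qquad(x\ge0).
\end{equation}
Then $u$ is not asymptotically almost periodic.
\end{lemma}

\begin{proof}
Fix $x\ge x_0$ with $Ke^{-px}\max\phi_p<\delta_0$. Suppose that $u(t,x)-v(t)\to0$, with $v$ almost periodic. By \eqref{low} and almost periodicity, $v\ge U_a^l(\cdot,x)$ on $\R$ for all large $l$. Hence $v\ge U_a(\cdot,x)$. By \eqref{high}, $v\ge\delta_0-1/n$ on an interval of length $n$, for every $n\ge x$. Since $v$ is almost periodic, $v\ge\delta_0$ on $\R$. This contradicts \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(1) Let $\e_n=\sigma4^{-n}$, so that $\sum_{k>n}\e_k=\e_n/3$. We take
\[
\beta(t)=-\sum_{n\ge1}\e_n\sin(\omega_nt),\qquad a=A+\beta\ge A-\sigma,
\]
and choose the frequencies inductively. Given $\omega_1,\dots,\omega_{n-1}$, let
\[
b_n=A-\sum_{k<n}\e_k\sin(\omega_kt)+\frac{\e_n}3 .
\]
Then $b_n\ge A-\sigma$ and $\ess(b_n)=\e_n/3>0$. Let $S_n$ be the length given by Lemma \ref{L-force} for $b_n$ and $n$. In the dense set $c(\mathbb Z+\sqrt2\,\mathbb Z)$, choose $\omega_n\in(0,\e_n/n)$ so small that $\sin(\omega_nt)\le-2/3$ on an interval of length $S_n$. On that interval $a\ge b_n$, whatever the later frequencies are. So \eqref{high} holds for every $n$.

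The function $\beta$ is smooth and has mean zero. The coefficient $a$ is periodic in $x$, and quasi-periodic in $t$ with frequencies $c$ and $c\sqrt2$. Thus (H1)--(H3) and (H5) hold, and $\ess(a)=0$.

The primitive
\[
B(t)=\int_0^t\beta(s)\,ds=-\sum_{n\ge1}\frac{\e_n}{\omega_n}\big(1-\cos(\omega_nt)\big)
\]
satisfies $B(\pi/\omega_n)\le-2n$. Let $t_n$ be a minimum point of $B$ on $[0,\pi/\omega_n]$. Then $t_n\to\infty$. Given a spreading solution, choose $K$ with $K\psi\ge M_0$ on $\R\times[0,h_0]$. The function $Ke^{B(t)-B(t_n)}\psi$ solves \eqref{lin}, and is at least $K\psi$ for $0\le t\le t_n$. It therefore dominates $u$ on the parabolic boundary of $\{0<t\le t_n,\ 0<x<h(t)\}$, and hence inside. At $t=t_n$ this is \eqref{small}, and Lemma \ref{L-no} applies.

\medskip
(2) Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Put $\gamma=\sigma/p$, and fix $N>2(\|A\|_\infty+\sigma+\pi^2)$. We take
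\[
a=A-\sigma+N\sum_{n\ge1}\big(\chi(x-x_n)-\chi(x-x_{n+1})\big)\zeta_n(t),
\]
where $x_n$ and the $T_n$-periodic functions $\zeta_n:\R\to[0,1]$ are chosen inductively. Start with $x_1=T_0=1$.

Given $x_n$ and $T_{n-1}$, let $b_n=A-\sigma+N\chi(x-x_n)$. It satisfies (H5), and $\ess(b_n)=N-\sigma>0$. Let $l_n$ and $S_n$ be given by Lemma \ref{L-force} for $b_n$ and $n$. Put $x_{n+1}=\max\{l_n,x_n+3\}$. Let $T_n\ge2T_{n-1}$ be a large integer multiple of $T_{n-1}$. Let
\[
\zeta_n=0\quad\text{on }\big[-(x_{n+1}+1)/\gamma,\ T_{n-1}\big],
\]
and let $\zeta_n=1$ on the rest of a period, except on two unit intervals where it is a translate of $\chi$ or of $1-\chi$. We take $T_n$ so large that $\zeta_n$ has mean value at least $3/4$ and equals $1$ on an interval of length $S_n$. On that interval $a\ge b_n$ for $0\le x\le l_n$. So \eqref{high} holds for every $n$.

The sum is locally finite in $x$, and $a$ and each of its derivatives are bounded. So (H1)--(H3) hold. For $y\ge2$, at most two consecutive terms of the sum are nonzero on $(y,y+1)$, and their spatial factors add up to $1$. On this interval we therefore have $a\ge-\|A\|_\infty-\sigma+N\min\{\zeta_n,\zeta_{n+1}\}$ for some $n$. The minimum has mean value at least $1/2$. Hence
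\[
\tl(a,(y,y+1))\ge N/2-\|A\|_\infty-\sigma-\pi^2>0,
\]
and (H4) holds.

We claim that $a=A-\sigma$ in
\[
D_n=\{(t,x):\ 0\le t\le T_n,\ x\ge\gamma(T_n-t)\}.
\]
If $k>n$, then $\zeta_k=0$ on $[0,T_n]$. If $k\le n$ and the $k$th spatial factor is nonzero at $x$, then $x\le x_{k+1}+1$. In that case $-(x_{k+1}+1)/\gamma\le t-T_n\le0$, and $\zeta_k(t)=\zeta_k(t-T_n)=0$. This proves the claim.

Given a spreading solution, choose $K$ with $K\min\phi_p\ge M_0$. The function $Ke^{\sigma(T_n-t)}\psi$ solves \eqref{lin} in $D_n$. On the line $x=\gamma(T_n-t)$ it equals $K\phi_p(x+ct)\ge M_0$. If $\gamma T_n>h_0$, then $u=0$ on the bottom of $D_n$. Comparison gives \eqref{small} with $t_n=T_n$ for large $n$, and Lemma \ref{L-no} applies.

\medskip
(3) Let $a=A-\sigma$, so that $\ess(a)=-\sigma$. By Lemma \ref{L-A}(ii), $\tl(a,(0,l))\le-\sigma$ and $\psi$ is a supersolution of \eqref{lin}. Choose $K$ with $K\min\phi_p\ge M$. Lemma \ref{L-mp} gives $U^l\le K\psi$ for all $l>l^*$. So the periodic solution $U$ tends to $0$ as $x\to\infty$.

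Now let $w$ solve \eqref{half} with the constant initial value $\max\{M,\sigma\}$. As $n\to\infty$, the functions $w(t+2\pi n/c,x)$ decrease to a periodic solution. This solution lies above $Z$, so it is positive and does not tend to $0$ as $x\to\infty$.
\end{proof}

\section{Remarks}

Assume (H1), (H2) and (H5), and consider the family $f+s$, $s\in\R$. Theorem \ref{T2} gives the dichotomy with convergence for every $s$ for which (H3) holds, with the one possible exception $s=-\ess(a)$. Theorem \ref{T3}(1) shows that this exception can occur. It requires non-periodic time dependence, by case (a) of Theorem \ref{T1}.

When $\ess(a)=0$, condition (C) is still necessary and sufficient for convergence throughout the hull. We do not have a description of (C) in terms of the coefficients in this case.

In Theorem \ref{T3}(3) the half line problem has several positive periodic solutions, and the free boundary problem always selects the smallest. Thus the uniqueness in \cite[Theorem 2.1]{LLS} does not extend to $\ess(a)<0$, although the convergence in \cite[Theorem 2.2]{LLS} does.

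We have not treated the problem with two fronts discussed in \cite[Section 6]{LLS}, nor the spreading speed, which is the subject of \cite{LLS2}.

\end{document}
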